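\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\PM}{\bP\cM}
\newcommand{\PMb}{\bP\overline{\cM}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\carea}{c_{\mathrm{area}}}
\newcommand{\dDM}{\delta_{\mathrm{DM}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\area}{area}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Area Siegel--Veech constants via curvature]
{Area Siegel--Veech constants in REL zero via curvature along Teichm\"uller disks}
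\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Goujard and M\"oller that the area
Siegel--Veech constant of an affine invariant submanifold of REL zero is a ratio of
intersection numbers. We average the curvature of the boundary divisor along
Teichm\"uller disks and evaluate the average twice. An identity in period
coordinates yields the intersection numbers, and the Siegel--Veech formula yields
the constant. No description of the principal boundary is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a tuple $\mu$ of $n$ nonnegative integers with sum $2g-2$. The stratum
$\Omega\cM_{g,n}(\mu)$ parameterizes Abelian differentials $(X,\omega)$ of genus $g$
with labeled zeros of these orders. Each of them is a flat surface, and
$\mathrm{GL}_2^+(\bR)$ acts by deforming the flat charts. The orbit closures, called
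\emph{affine invariant submanifolds}, are linear in period coordinates
\cite{EM,EMM} and algebraic \cite{Fil}.

The \emph{area Siegel--Veech constant} $\carea(\cM)$ of such a submanifold $\cM$
governs the number of cylinders of bounded circumference on a generic surface in
$\cM$, each weighted by its area. Chen, M\"oller and Sauvaget conjectured that it is
a ratio of intersection numbers \cite[Conjecture~4.3]{CMS}. We are concerned with the
case of \emph{REL zero}, in which absolute periods are local coordinates on $\cM$.

Let $\PMb$ be the normalized closure of $\PM=\cM/\bC^*$ in the space of projectivized
multi-scale differentials. We pull back three classes from that space: the class
$\xi=c_1(\cO(1))$, the first Chern class $\lambda$ of the Hodge bundle, and the
boundary divisor $\delta$. Thus boundary branches are counted with multiplicity, as
in \cite[Section~5]{CGM}. Our goal is a simpler proof of the main result of that paper.

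\begin{theorem}[Chen--Goujard--M\"oller]\label{thm:main}
If $\cM$ has REL zero and $\dim_\bC\cM=m+1$, then
\[
\carea(\cM)=-\frac1{4\pi^2}\cdot
\frac{\int_{\PMb}\xi^{m-1}\delta}{\int_{\PMb}\xi^{m}}\,.
\]
\end{theorem}

The proof shows that $\delta$ may be replaced by its horizontal part, or by the
Deligne--Mumford boundary. It also gives the companion formula of \cite{CGM} for the
sum $L(\cM)$ of the nonnegative Lyapunov exponents, without passing through the
Eskin--Kontsevich--Zorich formula.

\begin{cor}\label{cor:lyap}
Under the same hypotheses,
\[
L(\cM)=-\frac{\int_{\PMb}\xi^{m-1}\lambda}{\int_{\PMb}\xi^{m}}\,.
\]
\end{cor}

Before \cite{CGM}, Theorem~\ref{thm:main} was known for Teichm\"uller curves
\cite{CM}, minimal strata \cite{Sau,CMSZ} and principal strata of quadratic
differentials \cite{CMS}. The general proof in \cite{CGM}, the only one we are aware
of, determines the principal boundary of $\cM$, parameterizes its neighborhood, and
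matches volumes with intersection multiplicities one component at a time. It relies
on the boundary equations of \cite{BDG}, on Dozier's measure bound \cite{Doz}, and on
the Chern--Weil theory of the area metric \cite{CMZa}. We use none of these.

Our strategy has two steps. First, the curvature of a line bundle $\cL$ along
Teichm\"uller disks has average $-\int\xi^{m-1}c_1(\cL)/\int\xi^m$
(Proposition~\ref{prop:average}). The reason is an explicit identity
(Lemma~\ref{le:identity}): the transverse volume form $\beta$ of the foliation by
Teichm\"uller disks is $\partial\bar\partial$-cohomologous to a power of the
curvature of the area metric. Second, the logarithmic norm of an equation of the
boundary is a Siegel--Veech transform, up to an integrable error. The Laplacian of
the error along the disks has average zero, and that of the transform has average
proportional to $\carea(\cM)$.

Several ideas come from earlier work. The form $\beta$, and the proposal to treat it
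as a rational class on a compactification, are due to Kontsevich and Zorich
\cite{KZ}. This was carried out for eigenform loci in genus two in \cite{Bai} and for
Hurwitz spaces of torus covers in \cite{CMZ}. Our second step follows the outline of
Eskin, Kontsevich and Zorich \cite{EKZ}, who apply the same Laplacian to a comparison
between determinants and moduli of cylinders. The annulus estimate in it is a version
of those of Minsky \cite{Min} and Rafi \cite{Raf}. Applying $\partial\bar\partial$ to
the square of a twisted holomorphic form is a device of Demailly \cite{Dem}, and our
cutoff functions are of the kind used to extend positive currents \cite{Sib}. The
equality of the volume of $\PM$ with a top intersection number, which we reprove on
the way, is known; see \cite{Kol,Sau,CMZa,KN}. What appears to be new is
Lemma~\ref{le:identity} and its use to bypass the boundary strata.

REL zero is needed in the first step, where the area form must be nondegenerate. We
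make no claim about nonzero REL, and we do not recover the contributions of individual
principal graphs computed in \cite{CGM}.

Section~\ref{sec:background} states the background results that we use.
Section~\ref{sec:curvature} contains the first step and the proof of
Corollary~\ref{cor:lyap}. Section~\ref{sec:SV} contains the second step and the proof
of Theorem~\ref{thm:main}.

\section{Affine invariant submanifolds and their boundary}\label{sec:background}

\subsection{Period coordinates}

As in \cite{CGM}, $\cM$ denotes the normalization of an orbit closure. It is a
connected orbifold, locally an open subset of a space
$V=V_\bR\otimes\bC\subset H^1(X,Z;\bC)$, where $Z$ is the set of labeled points. We
assume REL zero throughout, so $V$ injects into $H^1(X;\bC)$. By \cite{AEM}, the
alternating bilinear form
\[
\langle\eta,\eta'\rangle=\frac i2\int_X\eta\wedge\eta'
\]
is nondegenerate on $V$. Hence $m=2p+1$ for some $p\ge0$. The area of $\omega$ is
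$h(\omega)=\langle\omega,\bar\omega\rangle$.

The area-one locus $\cM_1$ carries an ergodic $\SL_2(\bR)$-invariant probability
measure $\nu$, which is locally the cone measure of a Lebesgue measure on $V$
\cite{EM,EMM}. We also write $\nu$ for its image on $\PM=\cM_1/\mathrm{SO}(2)$. The
images of the $\SL_2(\bR)$-orbits in $\PM$ are the \emph{Teichm\"uller disks}. Flat
lengths are always measured on the representative of area one.

\subsection{The compactification}\label{sec:MSD}

We need the following properties of the space $B$ of projectivized multi-scale
differentials \cite{BCGGM}. It is a smooth proper Deligne--Mumford stack with a family
of stable pointed curves. The bundle $\cO(-1)$ is a line subbundle of the Hodge bundle
$E$, generated by a stable differential that vanishes identically below the top level.
The boundary is a normal crossing divisor
$\delta=\delta_H+\sum_\Lambda\delta_\Lambda$, where $\Lambda$ runs over the two-level
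graphs without horizontal edges. The smoothing parameters of the horizontal nodes are
local equations for the branches of $\delta_H$. Those of the vertical nodes are
monomials in local equations of the $\delta_\Lambda$. So if $\dDM$ is the pullback of
the boundary of $\overline{\cM}_{g,n}$, then
\begin{equation}\label{eq:DM}
\dDM-\delta\ \text{ is a linear combination of the }\delta_\Lambda.
\end{equation}

Choose smooth hermitian metrics on $\cO(\dDM)$ and $\cO(\delta_\Lambda)$. With $s$ and
$s_\Lambda$ the canonical sections, put
\[
u=-\log\|s\|^2,\qquad u_\Lambda=-\log\|s_\Lambda\|^2 .
\]
We scale the first metric so that $u\ge2$. The forms $\ddb u$ and $\ddb u_\Lambda$
extend smoothly to $B$, where they represent $2\pi\dDM$ and $2\pi\delta_\Lambda$.

Cover $B$ by finitely many small relatively compact charts. Over each chart the curves
contain disjoint collars $\{xy=q_e,\ |x|,|y|\le1\}$ that avoid $Z$, one for each node
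$e$ of the central fiber. The collar has modulus $M_e=\frac1{2\pi}\log|q_e|^{-1}$, so
\begin{equation}\label{eq:u}
u=4\pi\sum_eM_e+O(1).
\end{equation}
Implied constants will always be uniform on the chart. The core curves of the collars
are \emph{essential} in $X\setminus Z$, that is, neither trivial nor peripheral, and
they are pairwise non-homotopic.

We use two classical facts on the hyperbolic metric of $X\setminus Z$. The geodesic
homotopic to the core of the collar $e$ has length $l_e$ with $\pi/l_e=M_e+O(1)$, and
the lengths of all other simple closed geodesics are bounded below on the chart
\cite{Wol}. An annulus homotopic to a geodesic of length $l$ has modulus at most
$\pi/l$ \cite{Mas}.

\subsection{Siegel--Veech constants}

Cylinders $C$ are unoriented and maximal in $X\setminus Z$. We write $w_C$ for the
circumference and $\Mod(C)=\area(C)/w_C^2$ for the modulus. The Siegel--Veech formula
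\cite{Vee,EMa} states that, for every bounded Borel function $f$ on $(0,\infty)$ with
bounded support, the sum below is $\nu$-integrable and
\begin{equation}\label{eq:SV}
\int\sum_C\area(C)f(w_C)\,d\nu=\carea(\cM)\int_0^\infty f(w)\,2\pi w\,dw .
\end{equation}
This defines $\carea(\cM)$. The same formula holds, with another finite constant, for
the unweighted sum over saddle connections.

Let $N$ be the number of saddle connections of length at most $1$. Let $\ep$ be the
minimum of $1$ and the length of the shortest saddle connection. The formula for
saddle connections shows that $N$ is integrable and that $\nu(\ep<t)=O(t^2)$. Hence
\begin{equation}\label{eq:R}
R:=1+N+\log(1/\ep)\in L^1(\nu).
\end{equation}
An essential curve in $X\setminus Z$ has flat length at least $\ep$, since it can be
tightened to a nonempty chain of saddle connections.

\section{Curvature along Teichm\"uller disks}\label{sec:curvature}

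\subsection{An identity in period coordinates}

View a local holomorphic generator $\omega$ of $\cO(-1)$ as a map to $V$, write
$h=h(\omega)$, and set
\[
\varpi=\ddb\log h,\qquad \sigma=\langle\omega,d\omega\rangle,\qquad
\gamma=h^{-2}\,i\sigma\wedge\bar\sigma .
\]
Replacing $\omega$ by $f\omega$ multiplies $\sigma$ by $f^2$ and $h$ by $|f|^2$. So
$\varpi$ and $\gamma$ are global $(1,1)$-forms on $\PM$.

Fix a point of $\PM$, represented by a differential $e_0$ of area one. Since $V_\bR$
is symplectic, $V$ has a basis $e_0,\bar e_0,\dots,e_p,\bar e_p$ with
$\langle e_j,e_k\rangle=0$ and $\langle e_j,\bar e_k\rangle=\delta_{jk}$. Writing
$\omega=e_0+z\bar e_0+\sum_{j=1}^p(a_je_j+b_j\bar e_j)$ gives local coordinates on
$\PM$ in which
\begin{equation}\label{eq:coord}
h=1-|z|^2+\sum_{j=1}^p\bigl(|a_j|^2-|b_j|^2\bigr),\qquad
\sigma=dz+\sum_{j=1}^p(a_j\,db_j-b_j\,da_j).
\end{equation}
In particular $\varpi$ is nondegenerate. In a chart, both $\varpi^m$ and $\nu$ are
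invariant under the unitary group of $(V,h)$, which is transitive on positive lines.
As $\PM$ is connected, it follows that
\begin{equation}\label{eq:nu}
d\nu=\varpi^m\Big/\int_{\PM}\varpi^m .
\end{equation}

The Teichm\"uller disk through the origin is $\{a=b=0\}$. On it we have
$\gamma=-\varpi=i\,dz\wedge d\bar z/(1-|z|^2)^2$. For a real $(1,1)$-form $\theta$ on
$\PM$, define the function $T(\theta)$ by
\[
\theta=T(\theta)\,\gamma\quad\text{on every Teichm\"uller disk.}
\]
Then $T(\varpi)=-1$, and $\Delta f:=T(\ddb f)$ is the Laplacian along the disks for
the metric of curvature $-1$.

\begin{lemma}\label{le:identity}
Let $\beta=m(\varpi+\gamma)^{m-1}$. Then $\theta\wedge\beta=-T(\theta)\,\varpi^m$ for
every real $(1,1)$-form $\theta$, and
\begin{equation}\label{eq:identity}
\beta=\varpi^{m-1}-\binom{m-1}{2}\,\ddb\gamma\wedge\varpi^{m-3}.
\end{equation}
For $m=1$ the last term is omitted.
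\end{lemma}

\begin{proof}
The case $m=1$ is trivial, so let $m\ge3$. We compute at the origin of
\eqref{eq:coord}, where $h=1$ and $dh=0$. There
$\varpi=\phi_0+\dots+\phi_{m-1}$ with
\[
\phi_0=-i\,dz\wedge d\bar z=-\gamma,\qquad
\phi_{2j-1}=i\,da_j\wedge d\bar a_j,\qquad
\phi_{2j}=-i\,db_j\wedge d\bar b_j .
\]
Let $\Phi_k$ be the product of all the $\phi_l$ with $l\ne k$. Then
$\beta=m!\,\Phi_0$, which gives the first claim.

Since $\sigma$ is holomorphic, at the origin we have
\[
\ddb\gamma=2\,\phi_0\wedge\varpi+d\sigma\wedge d\bar\sigma,\qquad
d\sigma=2\sum_j da_j\wedge db_j .
\]
The diagonal terms of $d\sigma\wedge d\bar\sigma$ are
$-4\,\phi_{2j-1}\wedge\phi_{2j}$. Each of the other terms involves four distinct
coordinates and is therefore killed by $\varpi^{m-3}$. Using $m=2p+1$, we get
\begin{align*}
\frac{\ddb\gamma\wedge\varpi^{m-3}}{(m-3)!}
&=2(m-2)\sum_{k\ge1}\Phi_k-4\Bigl(p\,\Phi_0+(p-1)\sum_{k\ge1}\Phi_k\Bigr)\\
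&=2\Bigl(\sum_{k\ge0}\Phi_k-m\,\Phi_0\Bigr).
\end{align*}
Multiplication by $(m-1)!/2$ turns the last expression into $\varpi^{m-1}-\beta$.
\end{proof}

\subsection{Integration by parts}

By Chow's lemma \cite{DM} and resolution of singularities, there is a smooth
projective variety $Y$ with a surjective generically finite map to $\PMb$. Let
$Y^\circ$ be the preimage of $\PM$. We pull all forms back to $Y^\circ$. This
multiplies integrals of top forms and intersection numbers by the same degree. The
function $u$ is proper on $Y^\circ$.

The area is a hermitian metric on $E$ away from the boundary. Put
$\alpha=-\ddb\log\det H$, where $H$ is the Gram matrix of a local holomorphic frame.

\begin{lemma}\label{le:hodge}
We have $0\le\gamma\le\alpha$ and $\varpi+\alpha\ge0$. Moreover, $\varpi$ and $\alpha$
differ from smooth closed forms on $Y$ representing $2\pi\xi$ and $2\pi\lambda$ by
$\ddb$ of functions that are $O(\log u)$.
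\end{lemma}

\begin{proof}
At a point $[X,\omega]$, choose an orthonormal basis $f_1=\omega,f_2,\dots,f_g$ of
$H^{1,0}(X)$. Nearby, $E$ has a holomorphic frame $\eta_j=f_j+\sum_kW_{jk}\bar f_k$,
with Gram matrix $I-WW^*$, and $\cO(-1)$ has a generator
$\eta_1+\sum_{j\ge2}c_j\eta_j$. Both $W$ and $c$ vanish at the given point. There we
find $\sigma=dW_{11}$ and
\[
\alpha=\sum_{j,k}i\,dW_{jk}\wedge d\overline W_{jk},\qquad
\varpi=\sum_{j\ge2}i\,dc_j\wedge d\bar c_j-\sum_ki\,dW_{1k}\wedge d\overline W_{1k}.
\]
The inequalities follow.

Let $h_0$ be a smooth metric on $E$ over $B$. On a collar, a stable differential of
$h_0$-norm one is a bounded multiple of $dx/x$. So its area is $O(u)$ by
\eqref{eq:u}. Its area is also bounded below, by compactness, because a nonzero stable
differential cannot vanish identically outside the collars. Thus
$K^{-1}h_0\le h\le Ku\,h_0$ for a constant $K$. Comparing the metrics induced on
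$\cO(-1)$ and on $\det E$ proves the last claim.
\end{proof}

Fix a K\"ahler form $\Omega_0$ on $Y$ and put $\Omega=\Omega_0+\varpi+2\alpha$. By
Lemma~\ref{le:hodge}, $\Omega$ is a K\"ahler form on $Y^\circ$. With respect to it,
the forms $\varpi$, $\alpha$, $\gamma$ and all smooth forms on $Y$ are bounded.
Furthermore $\Omega=\Omega'+\ddb\psi$, with $\Omega'$ smooth on $Y$ and
$\psi=O(\log u)$.

\begin{lemma}\label{le:stokes}
The volume $\int_{Y^\circ}\Omega^m$ is finite. If $\Gamma$ is a smooth
$(m-1,m-1)$-form on $Y^\circ$ with $|\Gamma|_\Omega=O(\log u)$ and $\ddb\Gamma$ is
integrable, then $\int_{Y^\circ}\ddb\Gamma=0$.
\end{lemma}

\begin{proof}
Take a smooth convex function $\chi$ on $[0,\infty)$ with $\chi(0)=1$ that vanishes on
$[1,\infty)$. The functions $\chi_k=\chi(u/k)$ are supported in the compact sets
$\{u\le k\}$ and increase to $1$. Since $\chi''\ge0$ and $\ddb u$ is smooth on $Y$,
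there is a constant $K$ with $\ddb\chi_k\ge-(K/k)\Omega_0$. Hence
\[
-P_k\le\ddb\chi_k\le P_k,\qquad\text{where}\quad P_k=\ddb\chi_k+(2K/k)\,\Omega_0 .
\]
For $0\le j\le m-1$, the form $S_j=\Omega^j\wedge\Omega_0^{m-1-j}$ is closed and
positive. Suppose that $\int\Omega_0\wedge S_j<\infty$, which is true for $j=0$. As
$\chi_k$ has compact support, Stokes' theorem gives
\begin{equation}\label{eq:mass}
\int P_k\wedge S_j=\frac{2K}{k}\int\Omega_0\wedge S_j=O(1/k).
\end{equation}
Therefore
\[
\int\chi_k\,\Omega\wedge S_j=\int\chi_k\,\Omega'\wedge S_j+\int\psi\,\ddb\chi_k\wedge S_j
=O(1)+O\Bigl(\frac{\log k}{k}\Bigr),
\]
and $\int\Omega\wedge S_j<\infty$ by monotone convergence. For $j<m-1$ this is the
hypothesis for $j+1$. By induction, \eqref{eq:mass} holds for $j=m-1$ and the volume
is finite.

Finally, $|\ddb\chi_k|_\Omega$ is at most a constant times the $\Omega$-trace of
$P_k$. So
\[
\Bigl|\int\chi_k\,\ddb\Gamma\Bigr|=\Bigl|\int\ddb\chi_k\wedge\Gamma\Bigr|
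\le O(\log k)\int P_k\wedge\Omega^{m-1}\longrightarrow0,
\]
and dominated convergence finishes the proof.
\end{proof}

\subsection{Averages of curvature}

\begin{prop}\label{prop:average}
Let $\cL$ be a line bundle on $B$ with a smooth hermitian metric, or $\det E$ with the
metric induced by the area. Let $\theta$ be $2\pi$ times its first Chern form. Then
$T(\theta)$ is $\nu$-integrable and
\[
\int T(\theta)\,d\nu=-\frac{\int_{\PMb}\xi^{m-1}c_1(\cL)}{\int_{\PMb}\xi^m}\,.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{le:hodge}, we can write $\varpi=\varpi_0+\ddb\varphi$ and
$\theta=\theta_0+\ddb\varphi'$. Here $\varpi_0$ and $\theta_0$ are smooth closed forms
on $Y$ representing $2\pi\xi$ and $2\pi c_1(\cL)$, and $\varphi,\varphi'=O(\log u)$.
Lemma~\ref{le:identity} gives
\[
-T(\theta)\,\varpi^m=\theta\wedge\beta=\theta_0\wedge\varpi_0^{m-1}+\ddb\Gamma,
\]
where
\[
\Gamma=\varphi'\,\varpi^{m-1}
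+\varphi\,\theta_0\wedge\sum_{j=0}^{m-2}\varpi^j\wedge\varpi_0^{m-2-j}
-\binom{m-1}2\,\theta\wedge\gamma\wedge\varpi^{m-3}.
\]
We have $|\Gamma|_\Omega=O(\log u)$. The forms
$\theta\wedge\beta=m\,\theta\wedge(\varpi+\gamma)^{m-1}$ and
$\theta_0\wedge\varpi_0^{m-1}$ are bounded with respect to $\Omega$, hence integrable.
So Lemma~\ref{le:stokes} applies and yields
\[
-\int_{Y^\circ}T(\theta)\,\varpi^m=(2\pi)^m\int_Y\xi^{m-1}c_1(\cL).
\]
The same argument for $\theta=\varpi$ gives
$\int_{Y^\circ}\varpi^m=(2\pi)^m\int_Y\xi^m$, and this is nonzero because $\varpi$ is
nondegenerate on $\PM$. Now divide and use \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lyap}]
The Kontsevich--Forni formula \cite{KZ,For} (see also \cite{EKZ}) states that $L(\cM)$
is the $\nu$-average of $-\Delta\log\det H=T(\alpha)$. Apply
Proposition~\ref{prop:average} to $\det E$.
\end{proof}

\section{Siegel--Veech constants as averages of curvature}\label{sec:SV}

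\subsection{The Laplacian of a Siegel--Veech transform}

\begin{lemma}\label{le:green}
Let $f$ be a function on $\PM$ that is smooth along Teichm\"uller disks. If $f$ and
$\Delta f$ are $\nu$-integrable, then $\int\Delta f\,d\nu=0$.
\end{lemma}

\begin{proof}
Choose a smooth compactly supported function $\rho$ of integral one on the hyperbolic
plane $\mathrm{SO}(2)\backslash\SL_2(\bR)$. For each $x\in\cM_1$, Green's formula gives
\[
\int_{\SL_2(\bR)}\rho(A)\,(\Delta f)(Ax)\,dA
=\int_{\SL_2(\bR)}(\Delta\rho)(A)\,f(Ax)\,dA .
\]
Integrate over $x$. By Fubini's theorem and the invariance of $\nu$, we obtain
$\int\Delta f\,d\nu=\int\Delta\rho\,dA\cdot\int f\,d\nu=0$.
\end{proof}

Fix a smooth function $F$ with $F(\tau)=0$ for $\tau\le1$ and $F(\tau)=\tau$ for
$\tau\ge2$, and define
\[
G=\sum_C\area(C)\,F(w_C^{-2}).
\]

\begin{lemma}\label{le:G}
The function $G$ is smooth along Teichm\"uller disks, $\Delta G$ is $\nu$-integrable,
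and $\int\Delta G\,d\nu=\pi\,\carea(\cM)$.
\end{lemma}

\begin{proof}
Along a Teichm\"uller disk, cylinders persist and keep their areas, and the sum is
locally finite. For each $C$, the function $\tau=w_C^{-2}$ is the imaginary part of a
suitable upper half-plane coordinate on the disk. Hence
$\Delta F(\tau)=\tau^2F''(\tau)$, and
\[
\Delta G=\sum_C\area(C)\,w_C^{-4}F''(w_C^{-2}).
\]
Now apply \eqref{eq:SV}, noting that
\[
\int_0^\infty w^{-4}F''(w^{-2})\,2\pi w\,dw=\pi\int_0^\infty F''(\tau)\,d\tau=\pi.
\qedhere
\]
\end{proof}

\subsection{Collars and cylinders}

\begin{lemma}\label{le:compare}
The functions $u-4\pi G$ and $u_\Lambda$ are $O(R)$. In particular, they are
$\nu$-integrable.
\end{lemma}

\begin{proof}
We work in one of the charts of Section~\ref{sec:MSD}. Let $m_e$ be the modulus of the
cylinder homotopic to the collar $e$ in $X\setminus Z$, and put $m_e=0$ if there is
none. By the hyperbolic facts recalled there, $m_e\le M_e+O(1)$, and all other
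cylinders have bounded modulus. Every cylinder contributes $\Mod(C)+O(1)$ to $G$. At
most $2N$ of them contribute at all, since a saddle connection borders at most two
cylinders. Hence $G=\sum_em_e+O(R)$. In view of \eqref{eq:u}, the first claim reduces
to
\begin{equation}\label{eq:lower}
m_e\ge M_e-O\bigl(1+\log(1/\ep)\bigr).
\end{equation}

We may assume that $M=M_e\ge1$. Identify the collar with
$\{\zeta\in\bC/\bZ:0\le\Im\zeta\le M\}$, and write the differential of area one as
$\omega=\sum_{k\in\bZ}c_ke^{2\pi ik\zeta}d\zeta$. Parseval's identity gives
$|c_k|^2\int_0^Me^{-4\pi kt}dt\le1$. So $|c_k|$ and $|c_{-k}|e^{2\pi kM}$ are
$O(\sqrt k)$ for $k>0$. It follows that, for $d\ge1$,
\[
\sum_{k\ne0}\bigl|c_ke^{2\pi ik\zeta}\bigr|=O(e^{-2\pi d})
\qquad\text{on the strip}\quad d\le\Im\zeta\le M-d .
\]
Choose $d=O(1+\log(1/\ep))$ so that this sum is at most $\ep/4$. We may assume that
$M>2d+2$, as otherwise \eqref{eq:lower} is trivial. The horizontal circles are
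essential and so have flat length at least $\ep$. This forces $|c_0|\ge3\ep/4$.
Therefore the primitive
\[
\Psi(\zeta)=\zeta+\sum_{k\ne0}\frac{c_k}{2\pi ik\,c_0}\,e^{2\pi ik\zeta}
\]
of $\omega/c_0$ satisfies $|\Psi'-1|\le1/3$ and $|\Psi-\zeta|<1$ on the strip. By the
first bound, $\Psi$ is injective on the strip in $\bC$, which is convex. Since
$\Psi(\zeta+1)=\Psi(\zeta)+1$, it embeds the corresponding annulus in $\bC/\bZ$. By
the second bound, the image contains $\{d+1<\Im\zeta<M-d-1\}$. The preimage of this
set is a flat cylinder of modulus $M-2d-2$, which proves \eqref{eq:lower}.

Now let $t$ be a local equation of a branch of $\delta_\Lambda$. Some node $e$ stays
vertical along $\{t=0\}$; let $y$ be the coordinate on its lower side. A local
generator of $\cO(-1)$ vanishes on that side when $t=0$, so it is $O(|t|)\,dy$ on the
circle $|y|=1$. Its area is bounded below, by the proof of Lemma~\ref{le:hodge}, and
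the circle is essential. Hence $\ep=O(|t|)$, which gives $u_\Lambda=O(R)$.
Integrability follows from \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:average}, the functions $\Delta u$ and $\Delta u_\Lambda$ are
integrable. By Lemmas~\ref{le:G} and~\ref{le:compare}, we may therefore apply
Lemma~\ref{le:green} to $u_\Lambda$ and to $u-4\pi G$.

For $u_\Lambda$ we obtain $\int\Delta u_\Lambda\,d\nu=0$, that is,
$\int_{\PMb}\xi^{m-1}\delta_\Lambda=0$. So by \eqref{eq:DM}, the divisors $\delta$,
$\delta_H$ and $\dDM$ have the same intersection number with $\xi^{m-1}$. For
$u-4\pi G$ we obtain
\[
-\frac{\int_{\PMb}\xi^{m-1}\delta}{\int_{\PMb}\xi^m}
=\int\Delta u\,d\nu=4\pi\int\Delta G\,d\nu=4\pi^2\,\carea(\cM).\qedhere
\]
\end{proof}

\end{document}
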